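\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tchi}{\widetilde{\chi}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
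\DeclareMathOperator{\codim}{codim}

\title{The poles of the motivic zeta function of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen, Kutler, and Usatine proved that the motivic zeta function of a matroid is rational, with a candidate pole $-\rk F/\#F$ for each connected flat $F$. We study which candidates are poles. We show that the ground set of a connected matroid always gives a pole, so that $-n/d$ is a pole for every indecomposable central essential hyperplane arrangement, whatever its multiplicities. We then determine all poles of simple gammoids, simple paving matroids, simple matroids of rank at most $10$, and complex reflection arrangements: every candidate occurs. For an arbitrary simple matroid, we compute the order of the pole at $-1$ and reduce the occurrence of the other candidates to the sign of an explicit cyclotomic number.
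\end{abstract}

\maketitle

\section{Introduction}

In this paper, we sharpen the rationality theorem for the motivic zeta function of a matroid \cite[Theorem 1.5]{JKU} by showing that the factors of its denominator do not cancel. Rationality, a functional equation, and the location of zeros and poles are the three problems raised in \cite{JKU}, where the first two are solved. Our subject is the third.

All matroids are assumed to be loopless, and connected matroids and connected flats are non-empty. We do not assume realizability. We refer to \cite{Oxley} for standard matroid theory.

\subsection{Candidate poles and actual poles}

Let $M$ be a matroid on $E$. For $w\in\Z^E$, let $\wt_M(w)$ be the largest $w$-weight of a basis, let $M_w$ be the matroid whose bases are the bases of largest weight, and let $|w|=\sum_e w_e$. The \textbf{motivic zeta function} of $M$ is
\[
Z_M(q,T)=\sum_{w\in\Z_{\geq0}^E}\chi_{M_w}(q)\,q^{-\rk M-\wt_M(w)}T^{|w|}.
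\]
For $S\subseteq E$, set $u_S=q^{-\rk S}T^{\#S}$. By \cite[Theorem 9.5]{JKU}, applied to the minimal building set, $Z_M$ is a rational function whose denominator divides a product of factors $1-u_F$, with $F$ a connected flat. The numbers $-\rk F/\#F$ are the \textbf{candidate poles}. We use the notion of pole from \cite[Section 2]{BLSZ}.

\begin{definition}\label{def:pole}
Let $a,b$ be coprime positive integers. We call $-a/b$ a \textbf{pole} of $Z_M$ if $Z_M$ has a pole along a curve $q^{-a}T^b=\xi$ for some root of unity $\xi$. Its \textbf{order} is the largest order of the pole along such a curve.
\end{definition}

\begin{remark}
Suppose that $f$ is a product of linear forms over a $p$-adic ring whose residue field has $Q$ elements, and that the forms and their reductions both have matroid $M$. Then Igusa's zeta function of $f$ is $Z_M(Q,Q^{-s})$; see \cite{KU,MV}. Taking resultants shows that, for all but finitely many $Q$, the poles in Definition \ref{def:pole} are exactly the real parts of the poles of Igusa's zeta function.
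\end{remark}

Our main result is the following. Recall that a \textbf{gammoid} is a contraction of a transversal matroid.

\begin{theorem}\label{thm:main}
Let $M$ be a matroid on $E$, and let $F$ be a connected flat of rank at least $2$. Then $-\rk F/\#F$ is a pole of $Z_M$ in each of the following cases.
\begin{enumerate}
\item $\#F>\frac12\#E$.
\item $\rk F>\frac12\rk M$ and $M/F$ is connected.
\item Every connected flat $G$ with $\rk G/\#G=\rk F/\#F$ and $\rk G\geq\rk F$ satisfies $M|G\cong M|F$.
\item $F$ is spanned by a circuit.
\item $\rk F\leq8$.
\item $M$ is a gammoid.
\end{enumerate}
In case (1), the conclusion also holds when $\rk F=1$.
\end{theorem}

Taking $F=E$ gives a statement with no hypothesis beyond connectivity.

\begin{corollary}\label{cor:nd}
If $M$ is connected, then $-\rk M/\#E$ is a pole of $Z_M$. In particular, if a polynomial of degree $d$ defines an indecomposable central essential arrangement in $\C^n$, reduced or not, then $-n/d$ is a pole of its motivic zeta function.
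\end{corollary}

\subsection{The poles of a simple matroid}

In a simple matroid, the flats of rank one give the candidate $-1$. We determine its order.

\begin{theorem}\label{thm:minusone}
Let $M$ be a non-empty simple matroid. Then $-1$ is a pole of $Z_M$, and its order is the largest cardinality of an independent flat.
\end{theorem}

Together, these theorems determine all poles for large classes of matroids.

\begin{corollary}\label{cor:complete}
Let $M$ be a simple matroid that is a gammoid, a paving matroid, a matroid of rank at most $10$, a finite projective geometry, or the matroid of a complex reflection arrangement. Then the set of poles of $Z_M$ is
\[
\{-\rk F/\#F \mid F\text{ is a connected flat of }M\}.
\]
\end{corollary}

\subsection{Zeros}

The proof of Theorem \ref{thm:main} uses a restriction on the numerator of $Z_M$. For positive integers $\nu,N$ with greatest common divisor $d$, let
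\[
C_{\nu,N}=\{(q,T)\in(\C^*)^2\mid q^{-\nu/d}T^{N/d}=e^{2\pi i/d}\}.
\]
Up to Galois conjugation, these are the curves in Definition \ref{def:pole}.

\begin{theorem}\label{thm:zeros}
Let $M$ be a matroid and let $\nu\geq2$. Then $Z_M$ does not vanish identically on $C_{\nu,N}$.
\end{theorem}

\subsection{Earlier work}

The closest earlier result is due to Budur, Shi, and Zuo \cite[Corollary 1.5]{BSZ}, who prove that $-n/d$ is a pole for \emph{generic} multiplicities on an indecomposable arrangement. Their theorem concerns the single curve with $\xi=1$, as in \cite{RV}. An example of Veys \cite[Appendix]{BSY} shows that this curve can be absent, so the other roots of unity are needed in Corollary \ref{cor:nd}; see Example \ref{ex:veys}. When $\rk F$ and $\#F$ are coprime, the pole that we produce does lie on the curve with $\xi=1$.

Budur, de Lorenzo Poza, Shi, and Zuo \cite{BLSZ} construct a set of guaranteed poles for any hypersurface. For a reduced arrangement, their set contains only the negative of the log canonical threshold. Ferroni and Vecchi \cite[Remark 4.5]{FV} discuss the problem of identifying the actual poles of the topological zeta function of a matroid. Koizumi \cite[Theorem C]{Koizumi} computes the order of the pole of $Z_M(-1,T)$ at $T=-1$ for simple orientable matroids. The monodromy conjecture for arrangements \cite{BMT} and its strong form \cite{DY,Wu} are known, but they do not say which candidates are poles.

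We study $Z_M$ near two points of $C_{\nu,N}$. At the first, $q=1$ and $T$ is a root of unity. The appearance of the beta invariant there is the mechanism behind \cite{BMT}. At the second, $T=1$ and $q$ is a root of unity. There we use a M\"obius inversion of $Z_M$, whose topological counterpart is studied in \cite{MMS}, and a lattice analogue of Panzer's Hepp bound \cite{Panzer}.

\subsection{The general case}

The natural complete statement is the following.

\begin{conjecture}\label{conj}
Every candidate pole of a simple matroid is a pole.
\end{conjecture}

We do not prove this conjecture in full. Proposition \ref{prop:criterion} reduces it to the inequality \eqref{eq:sign} for minimally connected matroids, and we establish that inequality for gammoids. We also leave open the rank one flats of non-simple matroids, apart from case (1) of Theorem \ref{thm:main}.

\section{Preliminaries}

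In this section, we record the formulas from \cite{JKU} that we need and fix notation for the curves $C_{\nu,N}$.

\subsection{A recurrence relation}

We set $Z_M=1$ when $M$ is empty. The definition gives $Z_{M_1\oplus M_2}=Z_{M_1}Z_{M_2}$. For non-empty $M$, write
\[
\tchi_M=q^{-\rk M}\chi_M(q),\qquad R_M=(1-u_E)Z_M.
\]
By \cite[Theorem 1.12 and Proposition 3.3]{JKU},
\begin{equation}\label{eq:rec}
R_M=\sum_{F\neq E}u_F\,Z_{M|F}\,\tchi_{M/F},
\end{equation}
where $F$ runs over flats. Iterating gives a sum over flags of flats,
\begin{equation}\label{eq:flags}
R_M=\sum_{\emptyset=F_0\subsetneq\dots\subsetneq F_{k+1}=E}\ \prod_{j=0}^{k}\tchi_{M|F_{j+1}/F_j}\prod_{j=1}^k\frac{u_{F_j}}{1-u_{F_j}}.
\end{equation}

The \textbf{beta invariant} $\beta(M)=(-1)^{\rk M-1}\chi_M'(1)$ is non-negative, and it is positive exactly when $M$ is connected \cite{Crapo}.

\subsection{Resonant sets}

From now on, we fix positive integers $\nu$ and $N$, and we write
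\[
C=C_{\nu,N},\qquad \delta=1-q^{-\nu}T^N,\qquad \zeta=e^{2\pi i/N},\qquad\omega=e^{-2\pi i/\nu}.
\]
The curve $C$ is irreducible, it contains the points $(1,\zeta)$ and $(\omega,1)$, and $\delta$ vanishes to order one along it. We say that a rational function is \textbf{regular along $C$} if $C$ is not one of its polar curves.

A non-empty set $S\subseteq E$ is \textbf{resonant} if $u_S=1$ on $C$. Equivalently, $(\rk S,\#S)$ is an integer multiple of $(\nu,N)$. To prove Theorem \ref{thm:main}, we take $(\nu,N)=(\rk F,\#F)$ and show that $Z_M$ is not regular along $C$.

\section{The leading coefficient along a polar curve}

In this section, we compute the leading coefficient of $Z_M$ along $C$ and prove Theorem \ref{thm:minusone}. Call a flat $X$ \textbf{pure} if all connected components of $M|X$ are resonant. The empty flat is pure. Let $m$ be the largest number of components of a pure flat, and let $\cX$ be the set of pure flats with $m$ components.

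\begin{proposition}\label{prop:leading}
Suppose that every resonant connected flat of $M$ has rank $\nu$. For $X\in\cX$, let $\rho_X$ be the product of $R_{M|G}$ over the components $G$ of $X$. Then $\delta^mZ_M$, $\rho_X$, and $Z_{M/X}$ are regular along $C$, and on $C$ we have
\[
\delta^mZ_M=\sum_{X\in\cX}\rho_X\,Z_{M/X}.
\]
\end{proposition}

\begin{proof}
A flat of rank less than $\nu$ is not resonant, so $\rho_X$ is regular along $C$ by \eqref{eq:flags}. We prove the other claims by induction on $\rk M$. The empty case is trivial, and the disconnected case follows from multiplicativity. If $M$ is connected and $E$ is resonant, then $\cX=\{E\}$ and $\delta Z_M=R_M$.

Suppose that $M$ is connected and $E$ is not resonant. Then every pure flat is proper. By induction, for each proper flat $G$, the function $\delta^mZ_{M|G}$ is regular along $C$ and restricts to
\[
\sum_{X\in\cX,\ X\subseteq G}\rho_X\,Z_{M|G/X}.
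\]
Here each term is regular along $C$, and the sum may be empty. We have $u_X=1$ on $C$, so $u_G$ agrees on $C$ with the monomial attached to the flat $G\setminus X$ of $M/X$. Applying \eqref{eq:rec} to $M$ and to each $M/X$ shows that $R_{M/X}$ is regular along $C$ and that
\[
\delta^mR_M=\sum_{X\in\cX}\rho_X\,R_{M/X}
\]
on $C$. We finish by dividing by $1-u_E$, which is not identically zero on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:minusone}]
A connected flat $F$ with $\rk F=\#F$ is a singleton. Thus the only curve to consider is $C=C_{1,1}$, given by $T=q$. Since $M$ is simple, the pure flats are the independent flats, and $\rho_X=(1-q^{-1})^m$. By Proposition \ref{prop:leading}, it suffices to show that $\sum_{X\in\cX}Z_{M/X}(q,q)\neq0$.

Let $X\in\cX$. By maximality, every non-empty flat $G$ of $M/X$ has more elements than its rank. Hence $u_G/(1-u_G)\to-1$ as $T=q\to\infty$, while each factor $\tchi$ tends to $1$. By \eqref{eq:flags} and Hall's formula for the M\"obius function,
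\[
\lim_{q\to\infty}q^{\#E-\rk M}Z_{M/X}(q,q)=\mu(X,E).
\]
By Rota's sign theorem, these limits are all non-zero and have the same sign $(-1)^{\rk M-m}$.
\end{proof}

A similar count of chains appears in \cite[Proposition 1.3]{BSZ}.

\section{The expansion at $q=1$}

In this section, we prove cases (1) and (2) of Theorem \ref{thm:main}. We parametrize $C$ near $(1,\zeta)$ by
\[
q=e^\eps,\qquad T=\zeta e^{\nu\eps/N}.
\]

\begin{lemma}\label{lem:beta}
Let $K$ be a non-empty matroid that has rank at most $\nu$ or has at most $N$ elements. Then $R_K$ is regular along $C$, and on $C$ we have
\[
R_K=(-1)^{\rk K-1}\beta^+(K)\,\eps+O(\eps^2)
\]
for a real number $\beta^+(K)\geq\beta(K)$.
\end{lemma}

\begin{proof}
Let $G$ be a non-empty proper flat of $K$. If $N\nmid\#G$, then $u_G/(1-u_G)$ is bounded as $\eps\to0$. If $N\mid\#G$, then the hypothesis gives $\rk G<\nu$. In that case $\kappa_G=\nu\,\#G/N-\rk G$ is positive, and
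\[
\frac{u_G}{1-u_G}=-\frac{1}{\kappa_G\,\eps}+O(1).
\]
Each factor $\tchi_L$ in \eqref{eq:flags} equals $(-1)^{\rk L-1}\beta(L)\eps+O(\eps^2)$. A flag therefore contributes $O(\eps^2)$ unless $N$ divides $\#F_1,\dots,\#F_k$. When it does, the flag contributes
\[
(-1)^{\rk K-1}\,\eps\prod_{j=0}^k\beta(K|F_{j+1}/F_j)\prod_{j=1}^k\kappa_{F_j}^{-1}+O(\eps^2).
\]
These products are non-negative, and the flag with $k=0$ gives $\beta(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, cases (1) and (2)]
Let $r=\rk M$ and $n=\#E$. In both cases, every resonant flat has rank $\nu$ and size $N$. Thus $m=1$, and Proposition \ref{prop:leading} gives
\begin{equation}\label{eq:residue}
\delta Z_M=\sum_{G\in\cX}R_{M|G}\,Z_{M/G}
\end{equation}
on $C$, where $\cX$ is the set of resonant connected flats. We must show that this sum is non-zero.

In case (1), each component $K$ of $M/G$ has some number $h$ of elements with $0<h<N$. We have $Z_K=R_K/(1-q^{-\rk K}T^h)$, and at $\eps=0$ this denominator equals $-2i\sin(\pi h/N)e^{\pi ih/N}$. Suppose that $M/G$ has $k$ components. By Lemma \ref{lem:beta}, the leading term of the summand indexed by $G$ is a positive multiple of
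\[
(-1)^{r-1}(2i)^{-k}e^{-\pi i(n-N)/N}\eps^{k+1}.
\]
The summands with the smallest $k$ therefore cannot cancel.

In case (2), we may assume that $F\neq E$. Multiply \eqref{eq:residue} by $1-q^{\nu-r}T^{n-N}$. Since $\rk(M/G)<\nu$, Lemma \ref{lem:beta} shows that the result is
\[
\sum_{G\in\cX}R_{M|G}R_{M/G}=(-1)^r\eps^2\sum_{G\in\cX}\beta^+(M|G)\beta^+(M/G)+O(\eps^3).
\]
The last sum has non-negative terms, and the term $G=F$ is positive.
\end{proof}

\section{The expansion at $T=1$}

In this section, we prove Theorem \ref{thm:zeros} and case (3) of Theorem \ref{thm:main}. We then give a criterion for the existence of a pole that applies to every matroid. We assume throughout that $\nu\geq2$.

\subsection{A sum over subsets}

For $S\subseteq E$, set
\[
\Psi_S=\sum_{w\in\Z_{>0}^S}q^{-\wt_{M|S}(w)}T^{|w|},
\]
with $\Psi_\emptyset=1$. This series is multiplicative over the components of $M|S$. Subtracting the indicator vector $v_S$ from $w$ and sorting by support gives
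\begin{equation}\label{eq:psi}
\Psi_S=u_S\sum_{A\subseteq S}\Psi_A.
\end{equation}
In particular, $\Psi_S$ is rational, and its denominator divides a product of factors $1-u_A$ with $\emptyset\neq A\subseteq S$. For a flat $G$, set
\[
D_G=\sum_{\cl(S)=G}(1-T^{-1})^{\#S}\,\Psi_S.
\]

\begin{lemma}\label{lem:subsets}
We have $Z_M=\sum_G D_G$, where $G$ runs over flats. Moreover, for each flat $G$,
\begin{equation}\label{eq:D}
\sum_{G'\subseteq G}\bigl(q^{\rk G'}-T^{\#G}\bigr)D_{G'}=0,
\end{equation}
where $G'$ runs over the flats contained in $G$.
\end{lemma}

\begin{proof}
Let $w\in\Z_{\geq0}^E$, and let $U_j=\{e\mid w_e\geq j\}$. The greedy algorithm gives
\[
\wt_M(w)=\sum_{j\geq1}\rk U_j,\qquad M_w=\bigoplus_{j\geq0}M|U_j/U_{j+1}.
\]
Adding $v_S$ to $w$ replaces $U_{j+1}$ with $U_{j+1}\cup(S\cap U_j)$. It follows that $\wt_M(w+v_S)=\wt_M(w)+\rk_{M_w}S$, and hence that
\[
\chi_{M_w}(q)\,q^{-\rk M-\wt_M(w)}=\sum_{S\subseteq E}(-1)^{\#S}q^{-\wt_M(w+v_S)}.
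\]
Multiply by $T^{|w|}$, sum over $w$, and collect terms according to $v=w+v_S$. A vector $v$ with support $A$ contributes $(1-T^{-1})^{\#A}q^{-\wt_M(v)}T^{|v|}$. This proves the first claim. For the second, \eqref{eq:psi} gives
\begin{align*}
\sum_{G'\subseteq G}q^{\rk G'}D_{G'}&=\sum_{A\subseteq S\subseteq G}(T-1)^{\#S}\Psi_A\\
&=\sum_{A\subseteq G}(T-1)^{\#A}T^{\#G-\#A}\Psi_A=T^{\#G}\sum_{G'\subseteq G}D_{G'}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:zeros}}

Let $\cO$ be the ring of germs of holomorphic functions at $(\omega,1)$. The substitution
\[
q=\omega e^{x\eps},\qquad T=e^\eps
\]
embeds $\cO$ in $\C[x][[\eps]]$ and embeds its fraction field in $\C(x)((\eps))$. We write $\ord$ for the order in $\eps$. Near $(\omega,1)$, the curve $C$ is given by $x=N/\nu$. If $\nu\nmid\rk S$, then $1-u_S$ is a unit of $\cO$. If $S\neq\emptyset$ and $\nu\mid\rk S$, then
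\begin{equation}\label{eq:linear}
1-u_S=(x\rk S-\#S)\,\eps\,(1+O(\eps)),
\end{equation}
where the last factor lies in $\C[x][[\eps]]$.

Let $\Lambda\subset\C(x)((\eps))$ be the subring of series whose coefficients are all regular at $x=N/\nu$. If $Z_M$ is regular along $C$, then its reduced denominator is, up to a unit of $\cO$, a product of local equations of branches $x=x'$ with $x'\neq N/\nu$. In that case $Z_M\in\Lambda$, and the restriction of $Z_M$ to $C$ is obtained by setting $x=N/\nu$.

\begin{lemma}\label{lem:order}
For every flat $G$, we have $\ord D_G\geq\rk G$. Consequently, if $Z_M$ is regular along $C$, then its restriction to $C$ takes the value $1$ at $(\omega,1)$.
\end{lemma}

\begin{proof}
We show by induction on $\#S$ that $\ord\Psi_S\geq\rk S-\#S$. This is clear for $S=\emptyset$. If $M|S$ has a coloop $e$, then $\Psi_S=\Psi_{S\setminus e}\cdot T/(q-T)$, and the last factor lies in $\cO$ because $\omega\neq1$. Otherwise, every proper subset of $S$ has smaller nullity than $S$. The bound then follows from \eqref{eq:psi} and the inequality $\ord(1-u_S)\leq1$.

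This proves that $\ord D_G\geq\rk G$. Since $D_\emptyset=1$, Lemma \ref{lem:subsets} gives $Z_M=1+O(\eps)$.
\end{proof}

Theorem \ref{thm:zeros} follows immediately.

\begin{proof}[Proof of Theorem \ref{thm:main}, case (3)]
Every resonant connected flat $G$ satisfies $M|G\cong M|F$. By Proposition \ref{prop:leading}, on $C$ we have
\[
\delta^mZ_M=R_{M|F}^{\,m}\sum_{X\in\cX}Z_{M/X},
\]
with $m\geq1$. The first factor is non-zero by Lemma \ref{lem:beta}. The second takes the value $\#\cX$ at $(\omega,1)$ by Lemma \ref{lem:order}.
\end{proof}

\subsection{A criterion for a pole}

A connected matroid is \textbf{minimally connected} if deleting any element disconnects it. Let $K$ be such a matroid, of rank $\nu$, on a set $S$. A set containing a connected spanning subset is connected, so every component of a proper restriction of $K$ has rank less than $\nu$. Therefore $\Psi_A\in\cO$ for all $A\subsetneq S$, and we may define
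\[
\ell(K)=\sum_{A\subsetneq S}\Psi_A(\omega,1)\in\Q(\omega).
\]
By \eqref{eq:psi}, we have $\ell(K)=\lim_{q\to\omega}(1-q^{-\nu})\Psi_S(q,1)$.

Suppose that $M$ has a connected flat of rank $\nu$ and size $N$. Consider the sets $S\subseteq E$ such that $M|S$ is connected, $\rk S=\nu$, and $\#\cl(S)=N$. Let $c$ be their smallest cardinality, and let $\cT$ be the collection of those with cardinality $c$. For $S\in\cT$, the matroid $M|S$ is minimally connected. We have $c\leq2\nu-1$, because at most $\nu-1$ fundamental circuits are needed to connect the elements of a basis of a connected flat of rank $\nu$.

\begin{proposition}\label{prop:criterion}
If $\sum_{S\in\cT}\ell(M|S)\neq0$, then $Z_M$ has a pole along $C$.
\end{proposition}

\begin{proof}
We compute each $D_G$ modulo $\Lambda+\eps^c\,\C(x)[[\eps]]$, writing $\equiv$ for this congruence.

If $\rk G<\nu$, then $D_G\in\cO$, so $D_G\equiv0$. If $\rk G=\nu$, then \eqref{eq:D} shows that $(1-u_G)D_G\in\cO$. When $\#G\neq N$, it follows from \eqref{eq:linear} that $D_G\equiv0$.

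Suppose that $\rk G=\nu$ and $\#G=N$. The functions $\delta$ and $T-1$ are local coordinates at $(\omega,1)$, so we can write
\[
D_G=\frac{\varphi_G(T)}{\delta}+g,
\]
with $g\in\cO$ and $\varphi_G$ holomorphic at $T=1$. Expand $D_G$ in powers of $T-1$, with coefficients that are functions of $q$. If the leading term of $\varphi_G$ is $\gamma(T-1)^k$, then the first coefficient with a pole at $q=\omega$ is that of $(T-1)^k$, and its polar part is that of $\gamma/(1-q^{-\nu})$.

Now compare this with the definition of $D_G$. The disconnected sets $S$ contribute elements of $\cO$, and the connected ones have at least $c$ elements. Hence the coefficient of $(T-1)^k$ is regular at $\omega$ for $k<c$. For $k=c$, it has the same polar part as $\ell_G/(1-q^{-\nu})$, where $\ell_G$ is the sum of $\ell(M|S)$ over the sets $S\in\cT$ that span $G$. We conclude that $\varphi_G=\ell_G(T-1)^c+O((T-1)^{c+1})$. By \eqref{eq:linear},
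\[
D_G\equiv\frac{\ell_G}{\nu x-N}\,\eps^{c-1}.
\]

If $\nu<\rk G<2\nu$, then \eqref{eq:D} gives
\[
D_G=-\sum_{G'\subsetneq G}\frac{q^{\rk G'}-T^{\#G}}{q^{\rk G}-T^{\#G}}\,D_{G'}.
\]
The coefficients lie in $\cO$, and those with $\rk G'=\nu$ vanish at $(\omega,1)$. By induction on the rank, $D_G\equiv0$. Finally, if $\rk G\geq2\nu$, then $\ord D_G\geq2\nu>c$ by Lemma \ref{lem:order}, so again $D_G\equiv0$.

Summing over all flats, we find that the coefficient of $\eps^{c-1}$ in $Z_M$ has a pole at $x=N/\nu$. Thus $Z_M\notin\Lambda$, and $Z_M$ is not regular along $C$.
\end{proof}

\section{A positivity theorem for gammoids}

In this section, we prove the following, and we use it to complete the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sign}
Let $K$ be a minimally connected gammoid of rank $\nu\geq2$ with $c$ elements. Then
\begin{equation}\label{eq:sign}
(-1)^{\nu-1}(2i)^{c-1}\,\ell(K)>0.
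\end{equation}
\end{theorem}

\subsection{Series-parallel matroids}

Let $K$ be any matroid of rank $\nu$ on a set $S$ with $c$ elements. We introduce a variable $t_e$ for each $e\in S$ and replace $T^{|w|}$ with $\prod_e t_e^{w_e}$ in the definition of $\Psi_S$. We write $\Psi_K$ for the result, and we now let $u_A=q^{-\rk A}\prod_{e\in A}t_e$. Equation \eqref{eq:psi} still holds.

Let $H_K$ be the restriction of $(1-u_S)\Psi_K$ to the hypersurface $u_S=1$. By \eqref{eq:psi},
\begin{equation}\label{eq:H}
H_K=\sum_{A\subsetneq S}\Psi_{K|A}.
\end{equation}
This function is a lattice analogue of the Hepp bound \cite{Panzer}. If $K$ is disconnected, then $\Psi_K$ is a product of factors that each omit a variable, so $H_K=0$.

We evaluate $H_K$ at the points
\[
q=e^{-2\pi ib},\qquad t_e=e^{2\pi ia_e},\qquad\text{where }b>0,\quad a_e>0,\quad \nu b+\sum_{e\in S}a_e=1.
\]
At such a point, $u_A\neq1$ for every non-empty proper subset $A$, so $H_K$ is defined. Set $h_K=(-1)^{\nu-1}(2i)^{c-1}H_K$.

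\begin{lemma}\label{lem:sp}
If $K$ is a connected series-parallel matroid of rank at least $2$, then $h_K$ is real and
\[
h_K\geq\sin(\pi b)\,\bigl(2\tan(\pi b/2)\bigr)^{c-3}.
\]
\end{lemma}

\begin{proof}
We use induction on $c$, and we write $u_e$ for $u_{\{e\}}$. If $c=3$, then $K=U_{2,3}$, and \eqref{eq:H} gives $H_K=(1-\prod_eu_e)/\prod_e(1-u_e)$. Using $1-e^{2\pi i\theta}=-2i\sin(\pi\theta)e^{\pi i\theta}$, we obtain
\[
h_K=\frac{\sin\pi b}{\prod_e\sin\pi(a_e+b)}\geq\sin\pi b.
\]

Let $c\geq4$, and suppose first that $K$ has a parallel pair $e,f$. Let $K'=K\setminus f$. Then $\wt_K(w)=\wt_{K'}(w')$, where $w'_e=\max(w_e,w_f)$ and the other coordinates are unchanged. The sum of $t_e^{w_e}t_f^{w_f}$ over positive pairs with maximum $k$ is
\[
\frac{t_et_f}{(1-t_e)(1-t_f)}\Bigl((1-t_e^k)(1-t_f^k)-(1-t_e^{k-1})(1-t_f^{k-1})\Bigr).
\]
Thus $\Psi_K$ is a linear combination of the three functions obtained from $\Psi_{K'}$ by giving $e$ the variable $t_e$, $t_f$, or $t_et_f$. Only the last can have a pole along $u_S=1$, and its coefficient is $-(1-t_et_f)/((1-t_e)(1-t_f))$. Therefore
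\[
h_K=(\cot\pi a_e+\cot\pi a_f)\,h_{K'},
\]
where $e$ has parameter $a_e+a_f$ in $K'$.

If $K$ has no parallel pair, then it has a series pair $e,f$, and $\nu\geq3$. Let $K'=K/f$. Now $\wt_K(w)=\max(w_e,w_f)+\wt_{K'}(w')$, where $w'_e=\min(w_e,w_f)$. The sum of $t_e^{w_e}t_f^{w_f}q^{-\max(w_e,w_f)}$ over pairs with minimum $k$ is
\[
\Bigl(\frac{t_et_f}{q}\Bigr)^k\frac{1-u_eu_f}{(1-u_e)(1-u_f)}.
\]
Therefore
\[
h_K=\bigl(\cot\pi(a_e+b)+\cot\pi(a_f+b)\bigr)\,h_{K'},
\]
where $e$ has parameter $a_e+a_f+b$ in $K'$.

In both cases, $K'$ is connected and series-parallel of rank at least $2$, and its parameters satisfy the required equation. The factor relating $h_K$ to $h_{K'}$ has the form $\cot\theta+\cot\theta'$, with $\theta,\theta'>0$ and $\theta+\theta'\leq\pi(1-b)$. It is thus at least $2\cot((\theta+\theta')/2)\geq2\tan(\pi b/2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sign}}

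The next lemma uses the subdivisions by weighted matchings studied by Fink and Rinc\'on \cite{FR}. We include the argument.

\begin{lemma}\label{lem:subdivide}
The base polytope of a connected gammoid $K$ of rank at least $2$ has a matroid subdivision whose maximal cells are connected series-parallel matroids.
\end{lemma}

\begin{proof}
Write $K=L/X$, with $L$ transversal and $X$ independent. Present $L$ by a bipartite graph $\Gamma$ between $S\cup X$ and a set $I$ of size $\rk L$. Give the edges of $\Gamma$ real weights that are linearly independent over $\Q$. For each basis $B$ of $K$, let $p(B)$ be the largest weight of a matching of $I$ onto $B\cup X$. Up to sign, these numbers are the valuations of the maximal minors of a matrix, so they induce a matroid subdivision \cite[Proposition 2.2]{Speyer}.

Let $K'$ be a maximal cell. It is connected, and its bases are the maximizers of $p(B)+\sum_{e\in B}w_e$ for some $w\in\R^S$. Consider the polytope of non-negative functions on the edges of $\Gamma$ that sum to $1$ at each vertex of $I\cup X$ and to at most $1$ at each vertex of $S$. Its vertices are matchings, and the optimal matchings span a face. Let $\Gamma'$ be the union of the optimal matchings. Since $K'$ has no coloops, no inequality at a vertex of $S$ is tight on the whole face. The face therefore consists of all points of the polytope supported on $\Gamma'$. Hence $K'=L'/X$, where $L'$ is the transversal matroid presented by $\Gamma'$.

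The graph $\Gamma'$ is a forest. Otherwise, we could move a relative interior point of the face in both directions along a cycle, with alternating signs, without changing any vertex sum. Optimality would then give a linear relation among the edge weights. A forest has at most one perfect matching between any two vertex sets, so the $0/1$ matrix of $\Gamma'$ represents $L'$ over every field. Thus $K'$ is a connected binary gammoid, and such matroids are series-parallel \cite{Brylawski}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sign}]
Take a subdivision as in Lemma \ref{lem:subdivide}. The indicator function of the base polytope of $K$ is the alternating sum of the indicator functions of the interior faces $P$ of the subdivision. Taking Euler characteristics of intersections with closed half-spaces gives
\[
q^{-\wt_K(w)}=\sum_P(-1)^{\codim P}q^{-\wt_P(w)}
\]
for every $w$. Faces of positive codimension are disconnected matroids, so $h_K$ is the sum of $h_{K'}$ over the maximal cells $K'$. In particular, $h_K$ satisfies the bound in Lemma \ref{lem:sp}.

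Now let every $a_e$ tend to $0$, so that $b\to1/\nu$. Since $K$ is minimally connected, each term of \eqref{eq:H} is regular at the limit point, and $H_K\to\ell(K)$. The lower bound has a positive limit, which proves \eqref{eq:sign}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:eight}
Every minimally connected matroid $K$ with $2\leq\rk K\leq8$ is a gammoid.
\end{lemma}

\begin{proof}
By the Cunningham--Edmonds decomposition \cite[Theorem 8.3.10]{Oxley}, $K$ is an iterated $2$-sum of circuits, cocircuits, and $3$-connected matroids with at least four elements. Let $L$ be a piece of the last kind. Then $K$ is obtained from $L$ by taking $2$-sums with connected matroids $K_p$, each with at least three elements, at certain elements $p$ of $L$.

Every element $p$ of $L$ is used, since otherwise $K\setminus p$ would be connected. Every $K_p$ has rank at least $2$, since otherwise $K$ would have a parallel pair, and we could delete one of its elements. Thus
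\[
8\geq\rk K=\rk L+\sum_p(\rk K_p-1)\geq\rk L+\#L,
\]
where $\#L$ is the number of elements of $L$. As $L$ is simple and cosimple, it is $U_{3,5}$ or a uniform matroid of rank $2$. All pieces of $K$ are therefore uniform, and hence transversal.

Finally, gammoids are closed under $2$-sums. Indeed, if $K_j=L_j/X_j$ with $L_j$ transversal and $X_j$ independent, and the ground sets meet only in $p$, then $K_1\oplus_2K_2$ is the contraction of the transversal matroid $L_1\vee L_2$ by $X_1\cup X_2\cup\{p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, cases (4), (5), and (6)]
We claim that $M|S$ is a gammoid for every $S\in\cT$. In case (4), we have $c=\nu+1$, so each $S$ is a circuit. In case (5), we apply Lemma \ref{lem:eight}. In case (6), we use that gammoids are closed under restriction. By Theorem \ref{thm:sign}, the numbers $\ell(M|S)$ are non-zero and have the same argument. Proposition \ref{prop:criterion} now applies.
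\end{proof}

\begin{remark}
The same proof, together with Theorem \ref{thm:minusone}, shows that Conjecture \ref{conj} holds if \eqref{eq:sign} holds for all minimally connected matroids of rank at least $2$. Lemma \ref{lem:eight} cannot be extended: subdividing each edge of the complete graph on four vertices gives a minimally connected matroid of rank $9$ that is not a gammoid.
\end{remark}

\section{Examples}

In this section, we prove Corollary \ref{cor:complete} and discuss two examples.

\begin{proof}[Proof of Corollary \ref{cor:complete}]
By Theorem \ref{thm:minusone}, we need only consider a connected flat $F$ of rank at least $2$. Gammoids are covered by case (6) of Theorem \ref{thm:main}. Cases (1) and (2) cover $F=E$ and every connected hyperplane of rank at least $2$. There are no other flats to consider in a paving matroid, and in a matroid of rank at most $10$ all others fall under case (5).

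A flat of rank $k\geq2$ in a projective geometry is spanned by a circuit of the form $\{e_1,\dots,e_k,e_1+\dots+e_k\}$, so case (4) applies.

In a reflection arrangement, $M|F$ is the matroid of an irreducible reflection group. By case (5) and the Shephard--Todd classification, we may assume that this is a symmetric group or a group $G(m,p,k)$ with $m\geq2$ and $k\geq9$. For a symmetric group, a Hamiltonian cycle is a spanning circuit. For $G(m,p,k)$, choose an $m$th root of unity $\xi\neq1$. The forms $x_j-x_{j+1}$ for $1\leq j<k$, together with $x_1-\xi x_2$ and $x_{k-1}-\xi x_k$, are a spanning circuit. Case (4) applies again.
\end{proof}

\begin{example}
For the braid arrangement on $n$ points, the connected flats have rank $k-1$ and size $\binom k2$, for $2\leq k\leq n$. The poles are exactly the numbers $-2/k$ in this range, and the pole at $-1$ has order $\lfloor n/2\rfloor$.
\end{example}

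\begin{example}\label{ex:veys}
Let $M$ be the matroid of the nine linear factors of
\[
xy(x-y)z^2(x-z)^4,
\]
which is the example of Veys from \cite[Appendix]{BSY}. The ground set is the only connected flat with candidate pole $-1/3$. The function $Z_M$ is regular along $T^3=q$, so $-1/3$ is not a pole in the sense of \cite{RV}; see \cite[Section 1]{BSZ}. By Theorem \ref{thm:main}, however, $Z_M$ has a pole along $C_{3,9}$, so its reduced denominator contains the factor $q^2+qT^3+T^6$. For all large primes, the Igusa zeta function therefore has poles with real part $-1/3$, although $s=-1/3$ is not one of them.
\end{example}

\end{document}
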